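\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}
\def\scrA{{\mathcal A}}
\def\scrB{{\mathcal B}}
\def\scrH{{\mathcal H}}
\def\scrK{{\mathcal K}}
\def\scrM{{\mathcal M}}
\def\scrN{{\mathcal N}}
\def\scrS{{\mathcal S}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Var{\operatorname{Var}}
\def\dbar{\bar\partial}

\begin{document}

\title[Level spacings for a point scatterer]{Level spacings for a point scatterer\\ on random cyclic covers of a hyperbolic surface}
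\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effect of a Dirac delta potential on the eigenvalue spacings of a random cyclic cover of a compact hyperbolic surface carrying a random flux. As the degree and then the genus of the base tend to infinity, the unperturbed spacings become exponentially distributed. The perturbed spacings follow the law of Bogomolny, Gerland and Schmit, which has level repulsion and an exponential tail. The result is unconditional. Its error term is uniform in the base surface, the energy interval, and the position and strength of the potential.
\end{abstract}

\maketitle

\section{Introduction}

A delta potential changes the geodesic flow only on a null set, and it moves no eigenvalue past its neighbour. \v{S}eba \cite{Se} nevertheless found numerically that on a rectangle it produces level repulsion. Bogomolny, Gerland and Schmit \cite{BGS} explained this under the assumption that the unperturbed levels form a Poisson process. The perturbed levels are then the zeros of a random meromorphic function, and their spacing law is neither Poissonian nor of random matrix type; see also \cite{BGiS}. The same model arises for star graphs \cite{BBK,KMW} and for the Anderson model on the complete graph \cite{ASW}.

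For rectangles and flat tori the assumption is the Berry--Tabor conjecture \cite{BT}, which in dimension two has been established at the level of the pair correlation \cite{Sa,Ma,EMM}. Rudnick and Uebersch\"ar \cite{RU} estimated the mean displacement of the levels by a point scatterer on flat tori. Lutsko \cite{Lu} recently found the limiting spacing law on the cubic three-torus, where it is of arithmetic origin.

For compact hyperbolic surfaces Uebersch\"ar \cite{U} proved an exact trace formula, with the aim of understanding what the potential does to the spectrum. That formula evaluates smooth sums over eigenvalues. To our knowledge no spacing law has been derived for a point scatterer on a hyperbolic surface. For the unperturbed Laplacian on random surfaces, the results of Rudnick \cite{Ru}, Naud \cite{Na} and Marklof and Monk \cite{MM} concern windows containing many eigenvalues, as does the equidistribution theorem for abelian covers in \cite{FR}.

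The choice of limit matters. On a fixed surface a potential of fixed strength becomes invisible at high energy. This was predicted by Shigehara \cite{Sh} and proved for tori in \cite{RU}, and we record the hyperbolic case in Proposition \ref{high}. Random matrix statistics are moreover expected to be unaffected by a point scatterer of any strength \cite{BLS,Si}. We therefore fix the energy and the coupling, and let the area grow along random cyclic covers. In this setting we prove both the Poisson assumption and the resulting spacing law, up to an error which tends to zero with the genus of the base.

The spectrum of a cyclic cover is a union of twisted spectra of the base. The twists form an arithmetic progression, so they are only pairwise independent, and the difficulty is to get from pairs to all orders. Varying the flux moves the levels like free particles. Free motion alone does not force a Poisson law, by an example of Kallenberg \cite{Ka}. We show that it does so approximately when the velocities span many dimensions, using the normalisation of Forster \cite{F}. This is an analogue of the Poisson law for random lattices of high dimension \cite{So}. We then show that on every surface of genus $g$, at every energy, the velocities span at least $g$ dimensions. For this we use the complex quasimomenta of Thomas \cite{Th} and the holomorphic phases of Bukhgeim \cite{Bu} and Guillarmou and Tzou \cite{GT}.

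We do not settle \v{S}eba's problem for a fixed rectangle. Our argument needs the random flux, and for a base of fixed genus it gives an approximation to the law and not an exact limit.

\section{Set Up and Results}

\subsection{Set Up}
Let $\scrM$ be a compact oriented hyperbolic surface of genus $g$, and fix $z_0\in\scrM$. Let $\scrH$ be the space of real harmonic $1$-forms and $\scrH_\ZZ$ the lattice of those with integer periods. The torus $\TT=\scrH/\scrH_\ZZ$ has dimension $d=2g$, and we identify it with $\RR^d/\ZZ^d$. The Laplacian with flux $\theta\in\scrH$ is
$$-\Delta_\theta=(\mathrm{d}+2\pi\ii\theta)^*(\mathrm{d}+2\pi\ii\theta).$$
Up to gauge equivalence it depends only on the class of $\theta$ in $\TT$.

Let $N$ be prime. A nonzero $a\in\scrH_\ZZ/N\scrH_\ZZ$ defines a surjection $\gamma\mapsto\int_\gamma a$ from $\pi_1(\scrM)$ to $\ZZ/N\ZZ$, and so a cyclic cover $\scrM_a$ of degree $N$. We lift $\Delta_\theta$ and $z_0$ to $\scrM_a$. \emph{Throughout, $a$ and $\theta\in\TT$ are independent and uniformly distributed.}

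The point scatterer with coupling $\beta\in\RR$ is the self-adjoint extension of $-\Delta_\theta$ on $C_0^\infty(\scrM_a\setminus\{z_0\})$ given by the boundary condition
$$u(z)=A\left(-\tfrac1{2\pi}\log \operatorname{dist}(z,z_0)+\beta\right)+o(1),\qquad A\in\CC;$$
see \cite{CdV,U}. Let $G_\lambda$ be the kernel of $(-\Delta_\theta-\lambda)^{-1}$ on $\scrM_a$. The spectral function is
$$S_N(\lambda)=\lim_{z\to z_0}\left(G_\lambda(z,z_0)+\tfrac1{2\pi}\log \operatorname{dist}(z,z_0)\right).$$
Its poles are the \emph{old eigenvalues}. They are the eigenvalues of $-\Delta_\theta$ which have an eigenfunction not vanishing at $z_0$, each counted once. The solutions of $S_N(\lambda)=\beta$ are the \emph{new eigenvalues}. The two sequences interlace. The scatterer removes one copy of each old eigenvalue, inserts the new ones, and leaves the rest of the spectrum alone.

Write $S_\theta$ for the spectral function of $\scrM$ itself, and put $S_\infty=\int_\TT S_\theta\,d\theta$ on the upper half-plane. For an eigenvalue $\lambda$ of $-\Delta_\theta$ on $\scrM$ let $b(\theta,\lambda)=\sum|\varphi(z_0)|^2$, summed over an orthonormal basis of the eigenspace. Call $(\theta,\lambda)$ \emph{regular} if the nearby pairs (flux, eigenvalue) form the graph of a real analytic function $\lambda(\theta)$ with $\nabla\lambda\ne0$. Let $\scrB$ be the manifold of regular pairs with $b>0$. The Fermi surface $\Sigma_E=\scrB\cap\{\lambda=E\}$ carries the measure $m_E=d\mathrm{Area}/|\nabla\lambda|$. We set
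$$\rho(E)=m_E(\Sigma_E),\qquad \rho_0(E)=\int b\,dm_E,\qquad \scrN(E)=\int_{-\infty}^E\rho .$$
For almost every $E$ with $\rho(E)>0$ we define
\begin{equation}\label{param}
\mu_E=\text{law of }\ \frac{\rho(E)}{\rho_0(E)}\,b\ \text{ under }\ \frac{m_E}{\rho(E)},
\qquad
\kappa(E)=\frac{\beta-\Re S_\infty(E+\ii0)}{\rho_0(E)}.
\end{equation}
Thus $\mu_E$ is a probability measure on $(0,\infty)$ of mean one.

Given an increasing sequence $\lambda_j$ and a compact interval $I$, we form the normalised spacings
$$s_j=N\big(\scrN(\lambda_{j+1})-\scrN(\lambda_j)\big),\qquad\lambda_j\in I .$$
Their empirical distributions, for the old and the new eigenvalues on $\scrM_a$, are denoted by $P_N^{\rm old}$ and $P_N^{\rm new}$. (If there is no $\lambda_j$ in $I$, take $\delta_0$.)

\subsection{Results}
The limit is the model of \cite{BGS}.

\begin{defn}\label{seba}
Let $\mu$ be a probability measure on $(0,\infty)$ of mean one, and let $\kappa\in\RR$. Let $(t_j,r_j)$ be a Poisson process of intensity $dt\otimes\mu$, and put
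$$\scrS(x)=\lim_{T\to\infty}\sum_{|t_j|\le T}\frac{r_j}{t_j-x}.$$
The solutions of $\scrS(x)=\kappa$ form a stationary point process of intensity one, the \emph{\v{S}eba process}. We write $P_{\mu,\kappa}$ for its spacing distribution, that is, the Palm law of the distance to the next point.
\end{defn}

Let $d_L$ be the L\'evy distance between probability measures on $\RR$. Our main result is proved in section 6.

\begin{thm}\label{main}
For every $\epsilon>0$ there is $g_0(\epsilon)$ with the following property. Let $\scrM$ be any compact oriented hyperbolic surface of genus $g\ge g_0(\epsilon)$. Let $z_0\in\scrM$ and $\beta\in\RR$, and let $I$ be a compact interval with $\int_I\rho>0$. Put
$$d\nu=\frac{\one_I\,\rho\,dE}{\int_I\rho},\qquad P=\int P_{\mu_E,\kappa(E)}\,d\nu(E).$$
Then, for all sufficiently large primes $N$, with probability at least $1-\epsilon$,
$$d_L(P_N^{\rm old},\,e^{-s}ds)\le\epsilon\qquad\text{and}\qquad d_L(P_N^{\rm new},\,P)\le\epsilon .$$
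\end{thm}

\begin{remark}
The theorem describes the spectrum of an individual operator, for most $(a,\theta)$. The order of the limits is that of Katz and Sarnak \cite{KS}. The operators are also the Bloch fibres of the Laplacian \emph{without} flux on the homology cover of $\scrM$, with scatterers placed along a random sublattice of index $N$ in $H_1(\scrM,\ZZ)$.
\end{remark}

\begin{remark}
By Fubini's theorem, for almost every $z_0$ the old eigenvalues are almost surely all the distinct eigenvalues of $-\Delta_\theta$ on $\scrM_a$. So these chaotic systems have Poisson spacings. The cause is their large abelian symmetry, which the scatterer breaks.
\end{remark}

The limit laws are intermediate between the Poisson and the random matrix laws.

\begin{prop}\label{law}
For all $\mu$ and $\kappa$ we have $P_{\mu,\kappa}([0,s])\le2s$, and $P_{\mu,\kappa}([0,s])=o(s)$ as $s\to0$. Moreover
$$\tfrac12e^{-2s}\le\int(u-s)_+\,dP_{\mu,\kappa}(u)\le(1+s)e^{-s}.$$
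\end{prop}

In particular, the laws with equal residues occur over every base.

\begin{cor}\label{tower}
Let $\scrM_0$ be a compact oriented hyperbolic surface and $\kappa\in\RR$. There is a sequence of finite covers of $\scrM_0$, each with a flux, a point scatterer and an energy interval, along which the old spacing distribution tends to $e^{-s}ds$ and the new one tends to $P_{\delta_1,\kappa}$.
\end{cor}

\section{Background}

\subsection{Green functions and covers}
By the resolvent identity,
\begin{equation}\label{herglotz}
S_\theta(z)=S_\theta(-1)+\sum_\lambda b(\theta,\lambda)\Big(\frac1{\lambda-z}-\frac1{\lambda+1}\Big).
\end{equation}
At $z=-1$ the method of images converges absolutely. It follows that $S_\theta(-1)$ is real and that $S_\theta(z)$ is continuous in $(\theta,z)$ for $\Im z>0$. Decomposing functions on $\scrM_a$ under the deck group gives
\begin{equation}\label{floquet}
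S_N=\frac1N\sum_{k\bmod N}S_{\theta_k},\qquad\theta_k=\theta+\frac{ka}N .
\end{equation}
Each $\theta_k$ is uniform on $\TT$, so $\EE S_N=S_\infty$.

For $k\ne k'$ the difference $\theta_{k'}-\theta_k$ is independent of $\theta_k$ and uniform on the nonzero $N$-torsion points. Let $\Pi_NF$ be the average of a function $F$ on $\TT$ over its translates by all $N$-torsion points. Then
\begin{equation}\label{pair}
\EE\,F_1(\theta_k)F_2(\theta_{k'})=\frac{N^d\int\Pi_NF_1\,\Pi_NF_2-\int F_1F_2}{N^d-1}.
\end{equation}
Fourier series show that $\Pi_NF\to\int F$ in $L^2$. Hence, for every $F\in L^2(\TT)$,
\begin{equation}\label{lln}
\frac1N\sum_kF(\theta_k)\to\int F\quad\text{in probability}.
\end{equation}

\subsection{Fermi surfaces}
The genus enters through the next lemma. Its proof is independent of the rest of the paper and is given in appendix A.

\begin{lem}\label{flat}
Let $E\in\RR$ and $\theta_*\in\scrH$, and let $W\subset\scrH$ be a subspace with $\dim W>g$. The set of $\theta\in\theta_*+W$ for which $E$ is an eigenvalue of $-\Delta_\theta$ on $\scrM$ has empty interior in $\theta_*+W$.
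\end{lem}

Locally, the eigenvalues are the roots of a monic polynomial whose coefficients are analytic in $\theta$. Outside a proper analytic subset the number of distinct roots is constant and the roots are analytic. None is locally constant, by the lemma with $W=\scrH$. So for almost every $\theta$ all pairs $(\theta,\lambda)$ are regular. The coarea formula now gives
\begin{equation}\label{coarea}
\int_\TT\sum_{\lambda:\ b(\theta,\lambda)>0}f(\theta,\lambda)\,d\theta=\int_\RR\int f\,dm_E\,dE .
\end{equation}
Thus $\rho$ is locally integrable, and $S_\infty$ is a Herglotz function with measure $\rho_0\,dE$.

Next, for every $E$ and every linear subspace $Z\subset\RR^d$ with $\dim Z<g$,
\begin{equation}\label{rank}
m_E\{\nabla\lambda\in Z\}=0 .
\end{equation}
Otherwise, by analyticity, $\nabla\lambda\in Z$ on a whole component of $\Sigma_E$. The constant vector fields in $W=Z^\perp$ are then tangent to this component. So it contains an open piece of a translate of $W$, contrary to the lemma. Since $g\ge2$, it follows from \eqref{rank} that no nonzero linear function of $\theta$ is constant on an open piece of $\Sigma_E$.

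We call $E$ \emph{typical} if it is a Lebesgue point of $\rho$, if $\rho(E)$ and $\rho_0(E)$ lie in $(0,\infty)$, and if $S_\infty(E+\ii0)$ exists and has imaginary part $\pi\rho_0(E)$. By Fatou's theorem, almost every $E$ with $\rho(E)>0$ is typical.

\subsection{The \v{S}eba process}
In Definition \ref{seba} the sum of $r_j\big(\frac1{t_j-x}-\frac{t_j}{1+t_j^2}\big)$ converges absolutely, and the sum of $r_jt_j/(1+t_j^2)$ is a convergent symmetric Poisson integral. So $\scrS$ is almost surely meromorphic. A bounded shift of the cutoff changes the sum by $o(1)$ in $L^1$, so $\scrS$ is stationary. Also
\begin{equation}\label{cauchy}
\EE e^{\ii p\scrS(x)}=\exp\iint\big(\cos(pr/t)-1\big)\,dt\,d\mu(r)=e^{-\pi|p|}.
\end{equation}
That is, $\scrS(x)$ has a Cauchy law which does not depend on $\mu$; compare \cite{AW}.

A function such as $\scrS$ or $S_N$ increases from $-\infty$ to $+\infty$ between consecutive poles. Suppose that it has $n$ poles in an interval $(x,x']$ and finite values $y,y'$ at the ends. The number of times it takes the value $\kappa$ in the interval is then
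\begin{equation}\label{count}
n+\one_{y'\ge\kappa}-\one_{y\ge\kappa}.
\end{equation}
Let $V_{\mu,\kappa}(s)$ be the probability that the \v{S}eba process misses $(0,s]$. By the Palm inversion formula,
\begin{equation}\label{void}
V_{\mu,\kappa}(s)=\int(u-s)_+\,dP_{\mu,\kappa}(u).
\end{equation}

\begin{proof}[Proof of Proposition \ref{law}]
Each gap of the \v{S}eba process contains exactly one pole. By Mecke's formula, $P_{\mu,\kappa}$ is therefore the law of $x_+-x_-$, where $x_-<0<x_+$ are the solutions of $\scrS(x)-r/x=\kappa$ nearest to $0$. Here $r$ has law $\mu$ and is independent of $\scrS$.

Suppose $x_+-x_-\le s$. The function $\scrS$ has no pole in $[x_-,x_+]$, and $\scrS(x_\pm)=\kappa+r/x_\pm$. So there is $y\in[-s,s]$ with $\scrS(y)=\kappa$ and $\sup_{[y,y+s]}\scrS\ge\kappa+r/s$. The expected number of such $y$ is $2s\,q(s)$, where $q(s)\le1$ is the Palm probability of the last inequality. Since $\scrS$ is continuous at $y$ and $r>0$, we have $q(s)\to0$ as $s\to0$.

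An interval without solutions contains at most one pole, which gives the upper bound for $V_{\mu,\kappa}$. If $(0,2s]$ contains no pole, then one of its halves contains no solution, which gives the lower bound.
\end{proof}

\section{The unperturbed spectrum}

For a point process $\xi$ we write $\xi(f)$ for the sum of $f$ over its points.

\begin{defn}\label{adm}
Let $m$ be a measure of mass at most $4$ on a standard Borel space $\Sigma$, and let $v:\Sigma\to\RR^d$ be measurable. A point process $\xi$ on $\RR\times\Sigma$ is \emph{$g$-admissible} if
\begin{enumerate}
\item[(i)] its intensity is $dt\otimes m$;
\item[(ii)] its second factorial moment measure is at most $(dt\otimes m)^{\otimes2}$;
\item[(iii)] its law is invariant under $T_u(t,\sigma)=(t+\langle u,v(\sigma)\rangle,\sigma)$ for all $u\in\RR^d$;
\item[(iv)] $m\{v\in Z\}=0$ for every linear subspace $Z$ with $\dim Z<g$.
\end{enumerate}
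\end{defn}

By (i) and (ii), $\Var\xi(f)\le\|f\|_2^2$ for $f\ge0$. Splitting into positive and negative parts gives
\begin{equation}\label{var}
\Var\xi(f)\le2\|f\|_2^2\qquad\text{for all complex } f\in L^1\cap L^2 .
\end{equation}

For typical $E$ let $\xi_N^E$ be the point process on $\RR\times\scrB$ with points
$$\big(N\rho(E)(\lambda-E),\ \sigma\big),\qquad\sigma=(\theta_k,\lambda)\in\scrB,\quad k\bmod N.$$
Almost surely these account for all poles of all $S_{\theta_k}$. We shall need two energies at once. So we regard $(\xi_N^E,\xi_N^{E'})$ as one process, with marks in two disjoint copies of $\scrB$.

\begin{prop}\label{limit}
Let $E$ be typical. For all typical $E'$ outside a countable set, the processes $(\xi_N^E,\xi_N^{E'})$ are tight in the vague topology, and every limit in distribution is $g$-admissible. Here $\Sigma=\Sigma_E\sqcup\Sigma_{E'}$, with $m=m_E/\rho(E)$ and $v=\rho(E)\nabla\lambda$ on $\Sigma_E$, and likewise on $\Sigma_{E'}$.
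\end{prop}

\begin{proof}
Write $\rho=\rho(E)$. For a nonnegative $f\in C_0^\infty(\RR\times\scrB)$ put
$$F(\theta)=\sum_{\sigma=(\theta,\lambda)\in\scrB}f(N\rho(\lambda-E),\sigma),$$
so that $\xi_N^E(f)=\sum_kF(\theta_k)$. By \eqref{coarea}, for $n\in\ZZ^d$,
\begin{equation}\label{fourier}
N\widehat F(Nn)=\frac1\rho\int_\RR\int f(t,\sigma)\,e^{-2\pi\ii N\langle n,\theta\rangle}\,dm_{E+t/(N\rho)}(\sigma)\,dt .
\end{equation}
For $n=0$ this equals $\EE\xi_N^E(f)$, and it tends to $\int f\,dt\,dm$. Tightness follows.

Let $n\ne0$. By a partition of unity we may use coordinates $(\lambda,y)$ on $\scrB$, in which
$$N\theta(E+t/(N\rho),y)=N\theta(E,y)+(t/\rho)\,\partial_\lambda\theta(E,y)+O(1/N).$$
The analytic function $\langle n,\theta(E,y)\rangle$ is nowhere locally constant, so it pushes $dy$ forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma, \eqref{fourier} tends to $0$.

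The numbers \eqref{fourier} are the Fourier coefficients of the function $u\mapsto N(\Pi_NF)(u/N)$ on $\TT$. This function is bounded in $C^1$. Indeed $F\ll1$ and $\nabla F\ll N$, and the support of $F$ lies within $O(1/N)$ of a compact piece of hypersurface, so it contains $O(N^{d-1})$ of the $N$-torsion translates of any point. Hence $N\Pi_NF\to\int f\,dt\,dm$ uniformly. By \eqref{pair}, the contribution of the pairs with $k\ne k'$ to the second factorial moment measure tends to $(dt\otimes m)^{\otimes2}$.

Consider now pairs with $k=k'$. Two such points of $\xi_N^E$ cannot lie in a fixed compact set when $N$ is large, because the spectrum is a single graph near each point of $\scrB$. For one point of $\xi_N^E$ and one of $\xi_N^{E'}$, the flux must have an eigenvalue within $O(1/N)$ of $E'$. The upper limit of the expected number of such pairs is therefore $\ll m_E(A_{E'})$, where $A_{E'}$ is the closed set of $(\theta,E)\in\Sigma_E$ such that $E'$ is an eigenvalue of $-\Delta_\theta$. The number of eigenvalues in a bounded interval is bounded uniformly in $\theta$. So $m_E(A_{E'})=0$ for all but countably many $E'$.

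The second moments are thus bounded, and the first moments pass to the limit. This gives (i), and Fatou's lemma gives (ii). Replacing $\theta$ by $\theta+u/N$ preserves the law, and on compact sets it acts on the points as $T_u+o(1)$. This gives (iii). Finally (iv) is \eqref{rank}.
\end{proof}

The next proposition is the step from pairs to all orders.

\begin{prop}\label{poisson}
Let $\scrK\subset L^1(\RR)$ be a compact set of functions satisfying $|1+f|\le1$, and let $\epsilon>0$. There is $g_0(\scrK,\epsilon)$ such that, for $g\ge g_0$, every $g$-admissible process satisfies
$$\Big|\EE\prod_{x\in\xi}(1+f(x))-\exp\int f\,dt\,dm\Big|\le\epsilon$$
for every measurable $f$ with $f(\cdot,\sigma)\in\scrK$ for all $\sigma$.
\end{prop}

The exponential is the value of the expectation for a Poisson process. For the proof we first make the velocities nearly orthogonal. The lemma is a version for measures of Forster's theorem \cite{F}.

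\begin{lem}\label{forster}
Let $m$ be a probability measure satisfying {\rm(iv)}. There is $A\in\mathrm{GL}_d(\RR)$ such that $\hat v=Av/|Av|$ satisfies $\int\langle e,\hat v\rangle^2dm\le2/g$ for every unit vector $e$.
\end{lem}

\begin{proof}
By (iv), $m^{\otimes g}$-almost every tuple $v_1,\dots,v_g$ is linearly independent. Choose $c>0$ so that $D=\{|v_1\wedge\dots\wedge v_g|\ge c\prod|v_i|\}$ has measure at least $1-1/(2g)$. The function
$$\Psi(A)=\int_D\log\frac{|Av_1|\cdots|Av_g|}{|Av_1\wedge\dots\wedge Av_g|}\,dm^{\otimes g}$$
is finite, and it is nonnegative by Hadamard's inequality.

Put $A_s=\exp(-s\,ee^{\mathsf T})A$, and let $\Pi$ be the orthogonal projection onto the span of the $Av_i$. Then
$$\frac{d}{ds}\Psi(A_s)\Big|_{s=0}=\int_D\Big(|\Pi e|^2-\sum_i\langle e,\hat v_i\rangle^2\Big)dm^{\otimes g}\le\frac32-g\int\langle e,\hat v\rangle^2dm .$$
The second derivative in $s$ is $O(g)$, uniformly in $A$, $e$ and $s$. If $A$ fails the conclusion, the first derivative is less than $-1/2$ for some $e$. So $\Psi$ can be lowered by a positive amount depending only on $g$. This is impossible when $\Psi(A)$ is close enough to $\inf\Psi$.
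\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
Implied constants depend only on $\scrK$. Put
$$\omega(\delta)=\sup_{f\in\scrK}\ \sup_{|h|\le\delta}\|f(\cdot+h)-f\|_1 ,$$
which tends to $0$ with $\delta$. Replacing $v$ by $Av$ preserves admissibility. So we may assume that $\hat v=v/|v|$ satisfies $\int\langle e,\hat v\rangle^2dm\le8/g$ for all unit vectors $e$.

By (iv), $m$ has no atoms. We split $\Sigma$ into sets $\Sigma_1,\dots,\Sigma_n$ of equal measure, ordered so that $|v(\sigma')|\le|v(\sigma)|$ whenever $\sigma'$ lies in an earlier set than $\sigma$. Let $f_j=f\one_{\Sigma_j}$. Let $F_j$ be the product of $1+f$ over the points with marks in $\Sigma_1\cup\dots\cup\Sigma_j$, so that $|F_j|\le1$.

If $|1+z_i|\le1$, then $|\prod(1+z_i)-1-\sum z_i|\le\sum_{i<l}|z_iz_l|$. Hence, by (ii),
\begin{equation}\label{step}
\EE F_j=\EE F_{j-1}+I_j(0)+O(n^{-2}),
\end{equation}
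where
$$I_j(s)=\EE\Big[F_{j-1}(\xi)\sum_{(t,\sigma)\in\xi}f_j(t-s,\sigma)\Big].$$

We claim that $I_j(s)$ varies slowly. By (iii), the Campbell measure $\EE\sum_{x\in\xi}\delta_{(\xi,x)}$ is invariant under every $T_u$, and $T_u$ does not change the mark $\sigma$ of $x$. Disintegrating over $\sigma$, we may therefore let $u$ depend on $\sigma$. With $u(\sigma)=s\,v(\sigma)/|v(\sigma)|^2$ we get
$$I_j(s)=\EE\sum_{(t,\sigma)\in\xi}f_j(t,\sigma)\,F_{j-1}(T_{u(\sigma)}\xi).$$
Because of the ordering, $T_{u(\sigma)}$ moves a point with an earlier mark $\sigma'$ by at most $s|\langle\hat v(\sigma),\hat v(\sigma')\rangle|$. For $0\le s\le L$ and any $\delta>0$, property (ii) and Chebyshev's inequality give
\begin{equation}\label{slow}
\begin{split}
|I_j(s)-I_j(0)|&\le\iiint|f_j(t,\sigma)|\,\omega\big(L|\langle\hat v(\sigma),\hat v(\sigma')\rangle|\big)\,dm(\sigma')\,dm(\sigma)\,dt\\
&\ll\frac1n\Big(\omega(\delta)+\frac{L^2}{g\delta^2}\Big).
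\end{split}
\end{equation}

Now average over $s\in[0,L]$. The function $L^{-1}\int_0^Lf_j(t-s,\sigma)\,ds$ is $O(1/L)$ pointwise and $O(1/n)$ in $L^1$, and it has the same integral as $f_j$. By \eqref{var},
\begin{equation}\label{avg}
\frac1L\int_0^LI_j(s)\,ds=\EE F_{j-1}\int f_j+O\big((nL)^{-1/2}\big).
\end{equation}
We have $1+\int f_j=\exp\int f_j+O(n^{-2})$ and $|\exp\int f_j|\le1$. Combining \eqref{step}--\eqref{avg} and iterating in $j$, we obtain
$$\Big|\EE F_n-\exp\int f\Big|\ll\frac1n+\sqrt{\frac nL}+\omega(\delta)+\frac{L^2}{g\delta^2}.$$
It remains to choose $n$, $L$, $\delta$ and $g_0$ in this order.
\end{proof}

\section{The spectral function}

We begin with the high energy statement quoted in the introduction, which follows the idea of \cite{RU}. It is not used later.

\begin{prop}\label{high}
Fix $\scrM$, $\theta$, $z_0$ and $\beta$. Let $\lambda_0^\beta<\lambda_0<\lambda_1^\beta<\lambda_1<\cdots$ be the new and old eigenvalues on $\scrM$. Then $\sum_{\lambda_j\le y}(\lambda_j-\lambda_j^\beta)\ll y/\log y$. So only $o(y)$ of the $\asymp y$ eigenvalues below $y$ move by more than any fixed amount.
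\end{prop}

\begin{proof}
The meromorphic Herglotz function $S_\theta-\beta$ is a constant times the product over its interlacing zeros and poles. Its logarithmic derivative at $-y$ gives
$$\sum_j\frac{\lambda_j-\lambda_j^\beta}{(\lambda_j+y)(\lambda_j^\beta+y)}=\frac{S_\theta'(-y)}{\beta-S_\theta(-y)} .$$
By \eqref{herglotz} and the local Weyl law $\sum_{\lambda\le x}b(\theta,\lambda)\sim x/4\pi$, the right side is $\sim1/(y\log y)$. Now keep only the terms with $\lambda_j\le y$.
\end{proof}

We return to the covers. For typical $E$ we define
$$\scrS_N(x)=\frac{S_N\big(E+x/(N\rho(E))\big)-\Re S_\infty(E+\ii0)}{\rho_0(E)},\qquad r(\sigma)=\frac{\rho(E)}{\rho_0(E)}\,b(\sigma).$$
The new eigenvalues correspond to the solutions of $\scrS_N(x)=\kappa(E)$. By \eqref{herglotz} and \eqref{floquet}, for real $x$ and $T>0$,
\begin{equation}\label{local}
\begin{split}
\scrS_N(x)-\Re\scrS_N(\ii T)&=\xi_N^E\Big(\frac r{t-x}-\frac{rt}{t^2+T^2}\Big),\\
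\Im\scrS_N(\ii T)&=\xi_N^E\Big(\frac{rT}{t^2+T^2}\Big).
\end{split}
\end{equation}
The function $\scrS_N$ depends on the whole spectrum, whereas section 4 describes only bounded windows. The next three lemmas control the distant eigenvalues.

\begin{lem}\label{conv}
Let $E$ be typical, and suppose that $\xi_N^E\to\xi$ in distribution along a subsequence. Let $x_N\to x\ge0$. Then the sums in \eqref{local} at $x_N$, and the number of points with $0<t\le x_N$, converge jointly with $\xi_N^E$ to the same expressions for $\xi$ at $x$. The probability that two points of $\xi_N^E$ have the same abscissa in a given bounded interval tends to $0$.
\end{lem}

\begin{proof}
Since $E$ is typical,
$$\EE\,\xi_N^E(\one_{|t|\le A})\to2A,\qquad
\EE\,\xi_N^E\Big(\frac r{1+t^2}\Big)=\frac{\Im S_\infty\big(E+\ii/(N\rho(E))\big)}{\rho_0(E)}\to\pi .$$
These limits are the integrals of the same functions against $dt\otimes m$. So the part of either expectation coming from outside a large compact subset of $\RR\times\scrB$ is small for large $N$. The summands in \eqref{local} are $O(r/(1+t^2))$ for large $|t|$. We may therefore restrict to a compact set, with an error which is small in probability. There the claims follow from the continuous mapping theorem. Indeed, by (i) and (ii), the abscissae of $\xi$ are almost surely distinct and different from $0$ and $x$.
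\end{proof}

The second lemma recovers the real part of $S_N$ from its imaginary part. The use of the bounded function $e^{\ii\tau S_N}$ is borrowed from \cite{AW}.

\begin{lem}\label{real}
For every compact interval $I$,
$$\lim_{T\to\infty}\limsup_{N\to\infty}\int_I\EE\min\big(1,|S_N(E+\ii T/N)-S_\infty(E+\ii0)|\big)\,dE=0 .$$
\end{lem}

\begin{proof}
We first prove this for the imaginary parts. Let $E$ be typical and let $\xi$ be a limit of $\xi_N^E$. The variable $\xi(rT/(t^2+T^2))$ has mean $\pi$. Its part with $r\le R$ has variance $O(R^2/T)$ by \eqref{var}. Its part with $r>R$ has mean $\pi\int_{r>R}r\,d\mu_E$. So it tends to $\pi$ in $L^1$ as $T\to\infty$, uniformly in the limit $\xi$, and we apply Lemma \ref{conv} with $T\rho(E)$ in place of $T$. For almost every other $E$ we have $\rho_0(E)=0$, and then $\EE\Im S_N(E+\ii T/N)\to0$. Fatou's lemma allows us to integrate over $I$.

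Now let $\tau>0$ and put
$$A_N(E)=e^{\ii\tau S_N(E+\ii T/N)},\qquad A(E)=e^{\ii\tau S_\infty(E+\ii0)}.$$
These are boundary values of holomorphic functions bounded by $1$. If $p_z$ is the Poisson kernel of a point $z$ in the upper half-plane, then by \eqref{floquet} and \eqref{lln}
$$\int p_zA_N=e^{\ii\tau S_N(z+\ii T/N)}\to e^{\ii\tau S_\infty(z)}=\int p_zA$$
in probability. The kernels $p_z$ span a dense subspace of $L^1(\RR)$. Hence $\EE\int_IA_N\bar A\to\int_I|A|^2$, and
$$\limsup_N\EE\int_I|A_N-A|^2=\limsup_N\EE\int_I\big(|A_N|^2-|A|^2\big).$$
The right side involves only imaginary parts, so it tends to $0$ as $T\to\infty$. Finally we integrate over $0<\tau<1$. This proves the lemma because, for $\zeta,\zeta_0$ in the closed upper half-plane with $\zeta_0$ fixed, $\int_0^1|e^{\ii\tau\zeta}-e^{\ii\tau\zeta_0}|^2d\tau\to0$ forces $\zeta\to\zeta_0$.
\end{proof}

The third lemma is uniform in the law of the weights. This is needed since we have no information about $\mu_E$ beyond its mean. Let $\xi$ satisfy (i) and (ii) with $m$ a probability measure, and let $r\ge0$ with $\int r\,dm=1$. Put
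$$Z_T(x)=\xi\Big(\frac r{t-x}-\frac{rt}{t^2+T^2}\Big),\qquad Y_U(x)=\xi\Big(\frac r{t-x}\,\one_{|t|\le U(1+r)}\Big).$$

\begin{lem}\label{trunc}
For $U\ge1+2|x|$ and $T\to\infty$,
$$\EE\min\big(1,|Z_T(x)-Y_U(x)|\big)\ll U^{-1/2}+|x|/U+o(1).$$
The implied constant is absolute, and the $o(1)$ depends only on $U$ and the law of $r$. For a Poisson process the same bound, without $o(1)$, holds with $\scrS(x)$ in place of $Z_T(x)$.
\end{lem}

\begin{proof}
The region $|t|\le U(1+r)$ has measure $4U$. There the summand of $Z_T-Y_U$ is $-rt/(t^2+T^2)$, which tends to $0$ pointwise. By (i) and dominated convergence this region contributes $o(1)$.

Outside the region the summand is integrable and $O(r/|t|)$. Its squared $L^2$ norm is $\ll U^{-1}\int r^2(1+r)^{-1}dm\le1/U$. By symmetry in $t$, its integral equals that of $r/(t-x)-r/t$, which is $O(|x|/U)$. Now apply \eqref{var}.

For $\scrS$, repeat the argument with the sharp cutoff $|t|\le T$ and let $T\to\infty$.
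\end{proof}

Fix $s>0$. For typical $E$ let $s_N$ be the supremum of the $x$ such that
$$N\big(\scrN(E+x/(N\rho(E)))-\scrN(E)\big)\le s.$$
Then $s_N\to s$. Define
$$X_N(E)=\big(\xi_N^E(\one_{0<t\le s_N}),\ \scrS_N(0),\ \scrS_N(s_N)\big)\in\ZZ\times\RR^2 .$$
Let $X(E)$ be the corresponding vector for the Poisson process of intensity $dt\otimes\mu_E$, with $s$ in place of $s_N$.

\begin{prop}\label{char}
For all $s,R,\epsilon>0$ there is $g_0(s,R,\epsilon)$ such that, if $g\ge g_0$ and $|p|,|p'|\le R$, then
\begin{multline*}
\limsup_{N\to\infty}\iint\Big|\EE e^{\ii p\cdot X_N(E)+\ii p'\cdot X_N(E')}\\
-\EE e^{\ii p\cdot X(E)}\,\EE e^{\ii p'\cdot X(E')}\Big|\,d\nu(E)\,d\nu(E')\le\epsilon .
\end{multline*}
\end{prop}

\begin{proof}
By Lemma \ref{real} we may subtract $\Re\scrS_N(\ii T\rho(E))$ from the last two coordinates of $X_N(E)$, and likewise at $E'$, provided we let $T\to\infty$ after $N\to\infty$. By Fatou's lemma it is then enough to bound the integrand for a fixed pair $(E,E')$ as in Proposition \ref{limit}.

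Pass to a subsequence along which $(\xi_N^E,\xi_N^{E'})$ tends to a $g$-admissible process $\xi$. By Lemma \ref{conv}, the modified vector at $E$ tends to
$$\big(\xi(\one_{0<t\le s}),\ Z_{T\rho(E)}(0),\ Z_{T\rho(E)}(s)\big),$$
formed from the points with marks in $\Sigma_E$. The same holds jointly at $E'$. By Lemma \ref{trunc} we can choose $U=U(s,\epsilon)$ so that replacing each $Z$ by $Y_U$ costs at most $\epsilon/3$ for large $T$, uniformly in $\xi$. Replacing $\scrS$ by $Y_U$ in the Poisson expectations also costs at most $\epsilon/3$.

It remains to compare $\EE\prod(1+f)$ for $\xi$ and for the Poisson process of the same intensity, for a certain function $f$. We make the change of variable $t\mapsto t/(1+r)$. It turns $m$ into $(1+r)m$, of mass $4$, and $v$ into $v/(1+r)$, so the process remains $g$-admissible. In the new variable, with $y=1/(1+r)$, we have on $\Sigma_E$
$$f=\one_{|t|\le U}\Big\{\exp\ii\Big(p_1\one_{0<t\le sy}+\frac{p_2(1-y)}t+\frac{p_3(1-y)}{t-sy}\Big)-1\Big\},$$
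and on $\Sigma_{E'}$ the same with $p'$. By dominated convergence, this element of $L^1(\RR)$ depends continuously on $y\in[0,1]$ and $|p|\le R$. So it lies in a compact set $\scrK$ depending only on $s$, $R$ and $U$. Proposition \ref{poisson} completes the proof.
\end{proof}

\section{The spacing distribution}

\begin{proof}[Proof of Theorem \ref{main}]
We treat the new eigenvalues $\lambda_j$. The map $E\mapsto N\scrN(E)$ carries $\nu$ to the uniform measure on an interval $J$ of length $N\int_I\rho$. Let $V_N(s)$ be the proportion of $x\in J$ for which $(x,x+s]$ contains none of the points $N\scrN(\lambda_j)$. Put $V(s)=\int V_{\mu_E,\kappa(E)}(s)\,d\nu$. We first show that for all $s,\eta>0$, and $g$ large in terms of $s$ and $\eta$ alone,
\begin{equation}\label{L2}
\limsup_{N\to\infty}\EE\,(V_N(s)-V(s))^2\ll\eta .
\end{equation}

Let $\scrA_\kappa\subset\ZZ\times\RR^2$ be the set of $(n,y,y')$ where \eqref{count} vanishes. By the last assertion of Lemma \ref{conv},
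$$V_N(s)=\int\one\{X_N(E)\in\scrA_{\kappa(E)}\}\,d\nu(E)+o(1)$$
in probability. The first coordinate of $X(E)$ is Poisson with mean $s$, and the other two have the Cauchy law \eqref{cauchy}. So we can cut off large values, and values of $y,y'$ near $\kappa$, at a cost which does not depend on $\mu_E$ or $\kappa$. This yields smooth functions $\phi_\kappa^\pm:\RR^3\to[0,1]$ such that, on $\ZZ\times\RR^2$,
$$\phi_\kappa^+\le\one_{\scrA_\kappa},\qquad\phi_\kappa^-\le1-\one_{\scrA_\kappa},\qquad\EE(\phi_\kappa^++\phi_\kappa^-)(X(E))\ge1-\eta .$$
Their supports and $C^4$ norms are bounded in terms of $s$ and $\eta$. Hence $|\widehat{\phi^\pm_\kappa}(p)|\ll_{s,\eta}(1+|p|)^{-4}$.

Consider the four events determined by whether $X_N(E)\in\scrA_{\kappa(E)}$ and whether $X_N(E')\in\scrA_{\kappa(E')}$. By Fourier inversion and Proposition \ref{char}, the probability of each is at least its value for independent $X(E)$ and $X(E')$, up to an error whose $\nu\otimes\nu$-mean is $O(\eta)$ for large $N$. Both sets of probabilities add up to $1$. So they agree up to $O(\eta)$ in mean, and expanding the square gives \eqref{L2}.

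We now pass to spacings. Fix a small $\delta>0$. By \eqref{L2} and Chebyshev's inequality, for $g\ge g_0(\delta)$ and large $N$ we have, with probability at least $1-\delta$,
$$|V_N(s)-V(s)|\le\delta^2\qquad\text{for all } s\in\delta\ZZ\cap[0,2/\delta].$$
Let $Q_N=|J|^{-1}\sum_{\lambda_j\in I}\delta_{s_j}$ and $\psi_s(u)=\min((u-s)_+/\delta,1)$. Measuring within each gap the set of $x$ whose distance to the next point lies in $(s,s+\delta]$, we find
$$\frac{V_N(s)-V_N(s+\delta)}\delta=\int\psi_s\,dQ_N+O(1/|J|).$$
By \eqref{void} the same identity, without error, relates $V$ and $P$. Therefore
\begin{equation}\label{psi}
\int\psi_s\,dQ_N=\int\psi_s\,dP+O(\delta),\qquad s\in\delta\ZZ\cap[0,1/\delta].
\end{equation}

Taking $s=0$ and using Proposition \ref{law}, we see that $Q_N$ has mass at least $1-O(\delta)$. By interlacing, the number of $\lambda_j\in I$ is at most $1+\sum_kF(\theta_k)$, where $F(\theta)$ counts the poles of $S_\theta$ in $I$. So by \eqref{lln} and \eqref{coarea} the mass of $Q_N$ is at most $1+o(1)$ in probability. Thus \eqref{psi} holds with $P_N^{\rm new}$ in place of $Q_N$. Finally $\one_{[s+\delta,\infty)}\le\psi_s\le\one_{(s,\infty)}$, and $P$ has mean one. It follows that $d_L(P_N^{\rm new},P)\ll\delta$, with an absolute constant.

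For the old eigenvalues the proof is the same, with $\{n=0\}$ in place of $\scrA_\kappa$ and $V(s)=e^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
The law $P_{\mu,\kappa}$ depends continuously on $(\mu,\kappa)$. Indeed, by Lemma \ref{trunc} and the formula for $f$ in the proof of Proposition \ref{char}, the law of $X$ is continuous in $\mu$. By \eqref{cauchy} and \eqref{count}, $V_{\mu,\kappa}(s)$ is then continuous in $(\mu,\kappa)$, and we apply \eqref{void}.

Take a cover $\scrM$ of $\scrM_0$ of large genus. Zero is an eigenvalue of $-\Delta_\theta$ only for $\theta=0$ in $\TT$, where it is simple with constant eigenfunction. Hence $b\to1/\mathrm{Area}(\scrM)$ uniformly on $\Sigma_E$ as $E\downarrow0$, and $\mu_E\to\delta_1$. Also $\scrN(E)>0$ for all $E>0$, by \eqref{coarea}.

Choose a small typical $E$ at which $\rho_0$ and $\Re S_\infty(\cdot+\ii0)$ are approximately continuous, and choose $\beta$ so that $\kappa(E)=\kappa$. If $I$ is a short enough interval centred at $E$, then $P$ is close to $P_{\delta_1,\kappa}$. Now apply Theorem \ref{main}.
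\end{proof}

\begin{appendix}

\section{Proof of Lemma \ref{flat}}

\subsection*{Complex fluxes}
Suppose that the lemma is false. The operators $-\Delta_\theta-E$ extend to a holomorphic family of Fredholm operators of index zero. So they fail to be injective for all $\theta\in\theta_*+W\otimes\CC$. The real $\theta$ with this property form a closed subset of $\TT$. Enlarging $W$, we may thus assume that $W\cap\scrH_\ZZ$ is a lattice in $W$.

Write $\theta=\theta'+\theta''$ for the decomposition into types $(1,0)$ and $(0,1)$. Put $\partial_\theta=\partial+2\pi\ii\theta'$ and $\dbar_\theta=\dbar+2\pi\ii\theta''$. The eigenvalue equation reads $\partial_\theta\dbar_\theta u=Qu$, where $Q$ is a constant multiple of the area form.

Let $\theta$ be real and not in $\scrH_\ZZ$. Then $\dbar_\theta$ and $\partial_\theta$ are injective on functions. The orthogonal complement of the range of $\dbar_\theta$ is the space $K_\theta$ of $(0,1)$-forms $k$ with $\partial_\theta k=0$. By the Riemann--Roch theorem it has dimension $g-1$, so it varies continuously with $\theta$. Ellipticity gives, locally uniformly in $\theta$,
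\begin{equation}\label{ell}
\|u\|_{L^2}\ll\|\dbar_\theta u\|_{H^{-1}},\qquad\|w\|_{H^1}\ll\|\partial_\theta w\|_{L^2}\quad(w\perp K_\theta).
\end{equation}

Since $\dim W>g$, the space $W$ meets its image under the Hodge star nontrivially. So there is a holomorphic $1$-form $\omega\ne0$ whose real and imaginary parts lie in $W$. Near a zero $p$ of $\omega$, of order $\ell_p-1$, choose a coordinate $z$ with $\omega=\mathrm{d}(z^{\ell_p})$. Let $\phi_\theta$ be the local primitive of $\theta$ vanishing at $p$. Every $k\in K_\theta$ has an expansion
\begin{equation}\label{jets}
k=e^{-2\pi\ii\phi_\theta}\sum_{j\ge0}k_{p,j}\,\bar z^{\,j}\,\mathrm{d}\bar z .
\end{equation}
The coefficients with $j\le\ell_p-2$ define a map $K_\theta\to\CC^{2g-2}$. It is injective: if they all vanish, then $k/\bar\omega$ is a smooth function killed by $\partial_\theta$. We fix $\theta\in(\theta_*+W)\setminus\scrH_\ZZ$ for which the image has the largest possible number of nonzero Pl\"ucker coordinates.

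By Dirichlet's theorem there is a sequence $\tau\to\infty$ along which
$$\frac\tau\pi\Im\omega=n+\eta,\qquad n\in W\cap\scrH_\ZZ,\quad\eta\in W,\quad\eta\to0,$$
and $\frac\tau\pi\int_{z_0}^p\Im\omega\to0$ modulo $1$ for each zero $p$, along fixed paths. All asymptotic notation below refers to this sequence. The unimodular function $\Phi=\exp(-2\pi\ii\int_{z_0}n)$ is single valued, and
\begin{equation}\label{gauge}
\partial\Phi=(-\tau\omega+2\pi\ii\eta')\Phi,\qquad\dbar\Phi=(\tau\bar\omega+2\pi\ii\eta'')\Phi,\qquad\Phi(p)\to1 .
\end{equation}
Let $u\ne0$ solve the eigenvalue equation for the complex flux $\theta+\tau\omega/(2\pi\ii)$. By \eqref{gauge} this equation is equivalent to the system
\begin{equation}\label{system}
\dbar_\theta u=\Phi w,\qquad\partial_{\theta+\eta}w=\bar\Phi Qu .
\end{equation}
We shall show that \eqref{system} forces $u=0$ for large $\tau$.

\subsection*{Oscillatory integrals}
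Put $R_p=\tau^{-1/\ell_p}$. On $\CC^{2g-2}$ we use the inner product
$$(k,h)_\tau=\sum_p\sum_{j\le\ell_p-2}c_{p,j}R_p^{2j+2}\,k_{p,j}\overline{h_{p,j}},$$
where
$$c_{p,j}=\frac{\pi\,\Gamma(s)}{\ell_p\,\Gamma(1-s)}>0,\qquad s=\frac{j+1}{\ell_p}\in(0,1).$$
Its norm is denoted by $|\cdot|_\tau$. We normalise the $L^2$ product $\langle\cdot,\cdot\rangle$ of $(0,1)$-forms so that $|\mathrm{d}\bar z|^2$ times the area element is $dx\,dy$. For $k\in K_{\theta+\eta}$ and $h\in K_\theta$ we claim that, uniformly,
\begin{gather}
\|\Phi k\|_{H^{-1}}=o(|k|_\tau),\qquad\|\bar\Phi h\|_{H^{-1}}=o(|h|_\tau),\label{small}\\
\langle\Phi k,h\rangle=(k,h)_\tau+o(|k|_\tau|h|_\tau).\label{form}
\end{gather}

Since $R_p^{j+1}\ge\tau^{-1}R_p^{-1}$ and the coefficient map is injective,
\begin{equation}\label{crude}
\|k\|_{L^2}=o(\tau|k|_\tau).
\end{equation}
Write $k=k^\flat+k^\sharp$, where $k^\flat$ consists of the terms of \eqref{jets} with $j\le\ell_p-2$, multiplied by fixed radial cutoffs $\chi_p$ equal to $1$ near $p$. Then $k^\sharp=f\bar\omega$ with $\|f\|_{C^2}\ll\|k\|_{L^2}$. We do the same for $h$. By \eqref{gauge},
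\begin{equation}\label{parts}
\Phi k^\sharp=\tau^{-1}\big(\dbar_\theta(\Phi f)-\Phi\,\dbar_{\theta+\eta}f\big).
\end{equation}
Hence $\|\Phi k^\sharp\|_{H^{-1}}\ll\tau^{-1}\|k\|_{L^2}=o(|k|_\tau)$.

Near $p$, dropping the index, we have $\Phi=\Phi(p)\,e^{2\pi\ii\phi_\eta}\,e^{\tau\bar z^\ell-\tau z^\ell}$. Let $j\le\ell-2$ and $\psi\in H^1$. We split the next integral smoothly at $|z|\asymp R$ and integrate the outer part by parts in $\bar z$:
\begin{align*}
\Big|\int\chi\,\bar z^{\,j}e^{\pm(\tau\bar z^\ell-\tau z^\ell)}\psi\Big|
&\ll R^j\int_{|z|\le2R}|\psi|\\
&\quad+\frac1\tau\int_{R\le|z|\ll1}\big(|z|^{j+1-\ell}|\nabla\psi|+|z|^{j-\ell}|\psi|\big)\\
&\ll R^{j+3/2}\big(\|\psi\|_{L^4}+\|\nabla\psi\|_{L^2}\big).
\end{align*}
As $H^1\subset L^4$, this gives $\|\Phi k^\flat\|_{H^{-1}}=o(|k|_\tau)$. The argument for $\bar\Phi h$ is the same, so \eqref{small} holds.

For \eqref{form} we write
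$$\langle\Phi k,h\rangle=\langle\Phi k^\flat,h^\flat\rangle+\langle\Phi k^\sharp,h\rangle+\langle k,\bar\Phi h^\sharp\rangle-\langle\Phi k^\sharp,h^\sharp\rangle .$$
The form $h$ is orthogonal to the range of $\dbar_\theta$. By \eqref{parts} the second term is therefore $\ll\tau^{-1}\|k\|_{L^2}\|\bar\Phi h\|_{H^{-1}}=o(|k|_\tau|h|_\tau)$. The third term is treated symmetrically. For smooth $F$, integrating by parts with the second and then the first identity of \eqref{gauge} gives
\begin{equation}\label{twice}
\int\Phi F\,\omega\wedge\bar\omega\ll\tau^{-2}\|F\|_{C^2}.
\end{equation}
By \eqref{crude}, the fourth term is thus $o(|k|_\tau|h|_\tau)$ too.

In the first term the factors involving $\phi_\eta$, $\phi_{\theta+\eta}$ and $\phi_\theta$ cancel, leaving
$$\sum_p\Phi(p)\sum_{i,j\le\ell-2}k_{p,i}\overline{h_{p,j}}\int\chi^2\,\bar z^{\,i}z^j\,e^{-2\ii\tau\Im z^\ell}\,dx\,dy .$$
Rotation by an $\ell$-th root of unity shows that the integral vanishes for $i\ne j$. For $i=j$ we substitute $\zeta=z^\ell$. The Fourier transform of $|\zeta|^{2s-2}$ on $\RR^2$ is $\pi4^s\Gamma(s)\Gamma(1-s)^{-1}|\cdot|^{-2s}$, so the integral is
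$$\frac1\ell\int\chi^2|\zeta|^{2s-2}e^{-2\ii\tau\Im\zeta}\,d^2\zeta=(c_{p,j}+o(1))R^{2j+2}.$$
Since $\Phi(p)\to1$, this proves \eqref{form}.

\subsection*{Conclusion}
By the choice of $\theta$, the images of $K_\theta$ and $K_{\theta+\eta}$ in $\CC^{2g-2}$ have the same nonzero Pl\"ucker coordinates when $\eta$ is small. In continuous bases the ratios of corresponding coordinates tend to $1$. The product $(\cdot,\cdot)_\tau$ is diagonal, so the cosine of the angle between the two Pl\"ucker vectors tends to $1$, whatever the weights. This cosine is the product of the cosines of the principal angles between the two images. By \eqref{form}, for large $\tau$ and every $k\in K_{\theta+\eta}$, there is therefore $h\in K_\theta$ with
\begin{equation}\label{lower}
|h|_\tau=1,\qquad|\langle\Phi k,h\rangle|\ge\tfrac12|k|_\tau .
\end{equation}

In \eqref{system} write $w=k+w_1$ with $k\in K_{\theta+\eta}$ and $w_1\perp K_{\theta+\eta}$. By \eqref{ell}, $\|w_1\|_{H^1}\ll\|u\|_{L^2}$. By \eqref{twice}, $\Phi\to0$ weakly-$*$ in $L^\infty$. Rellich's theorem then shows that multiplication by $\Phi$ has norm $o(1)$ from $H^1$ to $H^{-1}$. So \eqref{ell} and \eqref{small} give
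$$\|u\|_{L^2}\ll\|\Phi k\|_{H^{-1}}+\|\Phi w_1\|_{H^{-1}}=o(|k|_\tau)+o(\|u\|_{L^2}),$$
that is, $\|u\|_{L^2}=o(|k|_\tau)$.

Take $h$ as in \eqref{lower}. The form $\Phi w=\dbar_\theta u$ is orthogonal to $h$, so
$$\tfrac12|k|_\tau\le|\langle w_1,\bar\Phi h\rangle|\ll\|u\|_{L^2}\|\bar\Phi h\|_{H^{-1}}=o(|k|_\tau).$$
Thus $k=0$ for large $\tau$, and then $u=0$. This contradiction proves the lemma.\qed

\end{appendix}

\end{document}
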